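# Homogeneous Functions and the Dirichlet Problem for the Classical Kimura Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Epstein and Wilkening proved that the solution of the Dirichlet problem for the Kimura operator on a simplex is the sum of an extension of the boundary data, an explicit logarithmic term, and a remainder in an anisotropic Hölder space. Their proof patches together local constructions and obtains the remainder from the Schauder theory of Epstein and Mazzeo. We give a short, self-contained proof that needs neither step. Once the data are extended homogeneously to the orthant, the logarithmic term is a single global sum. The remainder is a single integral, whose regularity follows from Cauchy's inequalities.

## 1. Introduction

Let $n\ge1$, write $\sigma(x)=x_1+\dots+x_{n+1}$, and let
$$\Sigma_n=\{x\in\mathbb R_+^{n+1}:\ \sigma(x)=1\},\qquad \mathbb R_+=[0,\infty).$$
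Random genetic drift among $n+1$ alleles is described by the diffusion on $\Sigma_n$ generated by the Kimura operator
$$L=\sum_{i,j=1}^{n+1}x_i(\delta_{ij}-x_j)\partial_i\partial_j .$$
Questions about the first loss of an allele lead to the Dirichlet problem
$$Lu=f\ \text{ in }\operatorname{int}\Sigma_n,\qquad u=g\ \text{ on } b\Sigma_n .\tag{1.1}$$
By a solution we mean a function in $\mathcal C^0(\Sigma_n)\cap\mathcal C^2(\operatorname{int}\Sigma_n)$.

The operator degenerates on the boundary, and smooth data seldom give a smooth solution. For constant $f$ and $g=0$, the solution is a multiple of an alternating sum of the functions $\eta(x_{i_1}+\dots+x_{i_j})$, where $\eta(s)=s\log s$; see Littler [10]. The main theorem of Epstein and Wilkening [4, §6] says that, for general data, such a sum with variable coefficients carries the whole leading singularity. We prove it, under the same hypotheses, as Theorem 5.4. Their theorem on polynomial eigenfunctions is recovered in Section 4.

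The argument in [4] first treats a model operator on an orthant. It then adapts the construction to a chart at each vertex, inserts cutoffs, checks that the resulting error terms vanish on the boundary, and sums over a partition of unity. The correction term is supplied by the existence and regularity theory in the monograph [3].

Here the coefficients are extended from each face by homogeneity. This removes the cross terms and gives a formula valid on the entire simplex (Proposition 5.1). Homogeneity also turns $L$ into a sum of one-dimensional operators, so the correction term can be written down and estimated directly (Lemma 5.2 and Proposition 5.3). Only definitions are taken from [3] and [4], and the proofs use nothing beyond textbook analysis.

Several ingredients come from earlier work.

- The alternating sum, and its cancellation in pairs on the boundary, are from [4].
- Passing to the orthant is the analytic form of the known skew-product relation between Wright–Fisher diffusions and independent squared Bessel processes; see Pal [11].
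- The kernel in Section 5.2 is Feller's [6], and is also the model heat kernel of [3].
- Schauder estimates are obtained by integrating semigroup bounds in [1], [2] and [3]. We follow that scheme. The saving is that one estimate in the complex domain, in the variables $\sqrt{x_i}$, gives all the derivative bounds at once.

A hierarchical approach that allows discontinuous solutions is developed in [8]. Our method uses the exact form of $L$. It does not replace the general theory of [3], and we do not discuss drift terms or the numerical methods of [4].

## 2. Some Facts about the Operator

Set $L_0=\sum_i x_i\partial_i^2$ and $R=\sum_i x_i\partial_i$. On $\mathbb R^{n+1}$ we have
$$L=L_0-R(R-1),\tag{2.1}$$
so $L$ and $L_0$ agree on functions homogeneous of degree $0$ or $1$. The product rule is
$$L(uv)=uLv+vLu+2\sum_i x_i\,\partial_iu\,\partial_iv-2(Ru)(Rv).\tag{2.2}$$
At points of $\Sigma_n$,
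$$L=\sum_{i<j}x_ix_j(\partial_i-\partial_j)^2.\tag{2.3}$$
This exhibits Sato's observation [13] that $Lu$ can be computed on $\Sigma_n$ from any extension of $u$. The same holds for the Kimura operator $L_K$ of any face $K$.

### 2.1. Function spaces

Squares and square roots of vectors are taken componentwise, and $\|\cdot\|$ is the Euclidean norm. Fix $0<\gamma<1$ and put $\rho(x,y)=\|\sqrt x-\sqrt y\|$. We use the spaces of [3, Ch. 5]; see also [12, §2].

The space $\mathcal C^{0,\gamma}_{\rm WF}$ consists of the functions on $\Sigma_n$ that are $\gamma$-Hölder with respect to $\rho$. To define $\mathcal C^{0,2+\gamma}_{\rm WF}$, cover $\Sigma_n$ by the charts $U_k=\{x_k\ge 1/(n+2)\}$, with coordinates $(x_i)_{i\ne k}$. A function $h\in\mathcal C^1(\Sigma_n)\cap\mathcal C^2(\operatorname{int}\Sigma_n)$ belongs to $\mathcal C^{0,2+\gamma}_{\rm WF}$ if, in each chart,
$$\partial_ih\quad\text{and}\quad\sqrt{x_ix_j}\,\partial_i\partial_jh$$
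extend as $\gamma$-Hölder functions for $\rho$, and the latter vanishes where $x_ix_j=0$.

For such an $h$, both $h$ and $Lh$ lie in $\mathcal C^{0,\gamma}_{\rm WF}$. Near a relative interior point of a face $K$, the second derivatives tangent to $K$ are continuous up to $K$, and the remaining terms of $Lh$ vanish on $K$. Hence, in the relative interior of $K$,
$$h|_K\in\mathcal C^2\quad\text{and}\quad L_K(h|_K)=(Lh)|_K .\tag{2.4}$$

### 2.2. Homogeneous extension

For a function $q$ on $\Sigma_n$, define $q^\sharp$ on $\mathbb R_+^{n+1}$ by
$$q^\sharp(x)=q\big(x/\sigma(x)\big),\qquad q^\sharp(0)=0 .$$

**Lemma 2.1.** *If $q\in\mathcal C^{0,\gamma}_{\rm WF}$, then for $x,y\in\mathbb R_+^{n+1}$ with $x\neq0$,*
$$|q^\sharp(y)-q^\sharp(x)|\le C\,\sigma(x)^{-\gamma/2}\rho(x,y)^\gamma .\tag{2.5}$$
*Moreover, $\sigma q^\sharp$ is $\gamma$-Hölder for $\rho$ on $\{\sigma\le1\}$.*

*Proof.* For $y=0$, (2.5) says that $q$ is bounded. Otherwise apply the inequality
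$$\Big\|\frac{z}{\|z\|}-\frac{z'}{\|z'\|}\Big\|\le\frac{2\|z-z'\|}{\|z\|}$$
to $z=\sqrt x$ and $z'=\sqrt y$. The last assertion follows from (2.5) and the bound $|\sigma(x)-\sigma(y)|\le2\rho(x,y)$ on $\{\sigma\le1\}$. ∎

For $I\subset\{1,\dots,n+1\}$, let $s_I=\sum_{i\in I}x_i$, and let $X_{\hat I}$ be the vector obtained from $x$ by setting the coordinates in $I$ to zero. On $\Sigma_n$ we have $\sigma(X_{\hat I})=1-s_I$.

**Lemma 2.2.** *Let $h\in\mathcal C^{0,2+\gamma}_{\rm WF}$ and $a\in\mathcal C^2(0,1)$, and let $I$ be a nonempty proper subset. Write $s=s_I$ and $X=X_{\hat I}$. In $\operatorname{int}\Sigma_n$,*
$$L\big[a(s)h^\sharp(X)\big]=s(1-s)a''(s)\,h^\sharp(X)+\frac{a(s)}{1-s}\,(Lh)^\sharp(X).$$

*Proof.* The function $H(x)=h^\sharp(X)$ is homogeneous of degree $0$ and involves only the variables outside $I$. So $RH=0$, and $LH=L_0H$ is homogeneous of degree $-1$. In those variables $H$ extends the restriction of $h$ to the face $\{s_I=0\}$. By (2.4), $LH=(Lh)(X)$ where $\sigma(X)=1$, and therefore $LH=(Lh)^\sharp(X)/\sigma(X)$ throughout the open orthant.

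We also have $L[a(s)]=s(1-s)a''(s)$. Both cross terms in (2.2) vanish, because the factors involve disjoint sets of variables and $RH=0$. ∎

## 3. The 1-d Case

When $n=1$, the operator is $x(1-x)\partial_x^2$ on $[0,1]$. Let
$$a(s)=(1-s)^2\eta(s),\qquad \beta(s)=s\,a''(s)=(1-s)(1-5s)+(6s-4)\eta(s).\tag{3.1}$$
The function $a$ vanishes at both endpoints, while $La=(1-x)\beta$ equals $1$ at $0$ and $0$ at $1$. To solve $Lu=h$ with zero boundary values, we therefore subtract
$$u^{(1)}=h(0)\,a(x)+h(1)\,a(1-x).$$
The new right-hand side $r=h-Lu^{(1)}$ is Hölder and vanishes at the endpoints. Thus $r/(x(1-x))$ is integrable, and two integrations give a correction in $\mathcal C^1[0,1]$. Section 5 carries out the same two steps, with the same function $a$, in every dimension.

## 4. The Polynomial Eigenfunctions

This section is independent of the Dirichlet problem. It is a compressed form of [4, §4], based like that argument on Shimakura's conjugation formula [14].

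For $I=\{i_1<\dots<i_{k+1}\}$ with $k\ge0$, set
$$w_I=\prod_{i\in I}x_i,\qquad \mathcal P_I=\mathbb C[x_{i_1},\dots,x_{i_k}],\qquad L_{I,\mathbf 2}=L+2\sum_{i\in I}\big(1-(k+1)x_i\big)\partial_i .$$

**Theorem 4.1.** *Each $\mathcal P_I$ has a basis $\mathcal E_I$ of eigenfunctions of $L_{I,\mathbf 2}$. The products $w_I\psi$, with $I\neq\emptyset$ and $\psi\in\mathcal E_I$, are eigenfunctions of $L$ and form a basis of the polynomials on $\Sigma_n$. They are complete: their span is dense in $\mathcal C^0(\Sigma_n)$ and is a core for the $\mathcal C^0$-graph closure of $L$.*

*Proof.* By (2.2), $L(w_I\psi)=w_I\,(L_{I,\mathbf 2}-k(k+1))\psi$ for $\psi\in\mathcal P_I$. By (2.1), a monomial of degree $d$ satisfies
$$Lx^m=-d(d-1)x^m+\sum_i m_i(m_i-1)x^{m-e_i}.$$
So $L$ preserves $w_I\mathcal P_I$, and $\prod_{d=1}^D(L+d(d-1))$ annihilates its elements of degree at most $D$. The numbers $d(d-1)$, $d\geq 1$, are distinct, so $L$ is diagonalizable on $w_I\mathcal P_I$.

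The polynomials on $\Sigma_n$ are the direct sum of the spaces $w_I\mathcal P_I$, by induction from the trivial case $n=0$. Indeed, the summands with $n+1\notin I$ restrict isomorphically onto the polynomials on the face $\{x_{n+1}=0\}$. The kernel of this restriction is $x_{n+1}\mathbb C[x_1,\dots,x_n]$. Sorting its monomials by the variables they contain gives the summands with $n+1\in I$.

Completeness follows from the density of polynomials in $\mathcal C^0(\Sigma_n)$ and in $\mathcal C^2(\Sigma_n)$. ∎

## 5. The Dirichlet Problem

We may take all data to be real. Subtracting an extension $\tilde g$ of $g$ reduces (1.1) to the equation $Lv=h$ with zero boundary values, where $h=f-L\tilde g$. We first satisfy this equation on the boundary, and then correct it in the interior.

### 5.1. The singular part

For $h\in\mathcal C^{0,2+\gamma}_{\rm WF}$, put $F=\sigma^2h^\sharp$ and
$$u^{(1)}(x)=\sum_{\emptyset\ne I\subsetneq\{1,\dots,n+1\}}(-1)^{|I|-1}F(X_{\hat I})\,\eta(s_I).\tag{5.1}$$

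**Proposition 5.1.** *The function $u^{(1)}$ is $\mathcal C^2$ in the interior, and both $u^{(1)}$ and $Lu^{(1)}$ belong to $\mathcal C^{0,\gamma}_{\rm WF}$. On $b\Sigma_n$ we have $u^{(1)}=0$ and $Lu^{(1)}=h$.*

*Proof.* On $\Sigma_n$ we have $F(X_{\hat I})\eta(s_I)=a(s_I)h^\sharp(X_{\hat I})$, with $a$ as in (3.1). By Lemma 2.2, $u^{(1)}$ and $Lu^{(1)}$ both have the form
$$\sum_{\emptyset\ne I\subsetneq\{1,\dots,n+1\}}(-1)^{|I|-1}G(s_I,X_{\hat I}),\tag{5.2}$$
where, respectively,
$$G(s,y)=(1-s)\eta(s)\,\sigma(y)h^\sharp(y)\quad\text{and}\quad G(s,y)=\sigma(y)\big[\beta(s)h^\sharp(y)+\eta(s)(Lh)^\sharp(y)\big].$$
On $[0,1]$, the functions $s$ and $\eta(s)$ are Lipschitz in $\sqrt s$. Also $\sqrt{s_I}$ is Lipschitz for $\rho$, and $x\mapsto X_{\hat I}$ does not increase $\rho$. Lemma 2.1 now shows that every term of (5.2) lies in $\mathcal C^{0,\gamma}_{\rm WF}$.

Suppose that $x_k=0$. Adding $k$ to a set $I$ changes neither $s_I$ nor $X_{\hat I}$. Hence the sum of $(-1)^{|I|}G(s_I,X_{\hat I})$ over *all* subsets $I$ is zero. The full set contributes $\pm G(1,0)=0$, and the empty set contributes $G(0,x)$. So (5.2) equals $G(0,x)$, which is $0$ in the first case and $h(x)$ in the second. ∎

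### 5.2. The regular part

Let $r\in\mathcal C^{0,\gamma}_{\rm WF}$ vanish on $b\Sigma_n$. For $m\in\mathbb N_0^{n+1}$, let $\Gamma_m$ be a random vector with independent components. Its $i$th component has the gamma density $y^{m_i-1}e^{-y}/(m_i-1)!$ if $m_i\geq1$, and is $0$ if $m_i=0$. In either case that component has mean and variance $m_i$. Define
$$c_m=\mathbb E\,r^\sharp(\Gamma_m),\qquad p_m(x)=e^{-\sigma(x)}\frac{x^m}{m!},\qquad \Phi(x)=\sum_m c_m\,p_m(x).$$

The $c_m$ are bounded, so $\Phi$ is entire on $\mathbb C^{n+1}$. Since $r$ vanishes on the boundary, $c_m=0$ whenever some $m_i=0$. Thus $\Phi$ is divisible by $x_1\cdots x_{n+1}$. For all other $m$, integrating out the radial variable gives
$$c_m=\frac{(\sigma(m)-1)!}{\prod_i(m_i-1)!}\int_{\Sigma_n}r(\theta)\prod_i\theta_i^{m_i-1}\,d\theta_1\cdots d\theta_n .\tag{5.3}$$

Put $\phi(z)=\Phi(z^2)$, and let $D^j$ denote any partial derivative of order $j$ in $z$.

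**Lemma 5.2.** *We have $L_0\Phi=-R\Phi$. For $z\in\mathbb R^{n+1}\setminus\{0\}$ and $j=1,2,3$,*
$$|\phi(z)-r^\sharp(z^2)|+|D^j\phi(z)|\le C\|z\|^{-\gamma}.\tag{5.4}$$

*Proof.* Write $\Phi=e^{-\sigma}\Psi$, with $\Psi=\sum_m c_mx^m/m!$. Then
$$(L_0+R)\Phi=e^{-\sigma}(L_0-R)\Psi=\sum_m\Big(\sum_im_ic_{m+e_i}-\sigma(m)c_m\Big)p_m .$$
If some $m_i=0$, every term in the parentheses is zero. Otherwise the expression in parentheses vanishes by (5.3) and $\sum_i\theta_i=1$.

For the estimate, let $\zeta\in\mathbb C^{n+1}$ satisfy $\|\zeta-z\|\le1$, and set $\xi=(|\zeta_1|^2,\dots,|\zeta_{n+1}|^2)$. Then $\rho(\xi,z^2)\le1$, and
$$\sum_mp_m(\zeta^2)=1,\qquad |p_m(\zeta^2)|=e^{2\|\operatorname{Im}\zeta\|^2}p_m(\xi)\le e^2p_m(\xi).$$

Choose $m$ according to the Poisson law $p_m(\xi)$, and let $Y$ be the resulting mixture of the $\Gamma_m$. The component $Y_i$ has mean $\xi_i$ and variance $2\xi_i$. So
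$$\mathbb E\big(\sqrt{Y_i}-\sqrt{\xi_i}\big)^2\le\frac{\mathbb E(Y_i-\xi_i)^2}{\xi_i}=2$$
if $\xi_i>0$, while $Y_i=0$ if $\xi_i=0$. It follows that $\mathbb E\rho(Y,z^2)\le\sqrt{2n+2}+1$. By (2.5) and Jensen's inequality,
$$|\phi(\zeta)-r^\sharp(z^2)|\le e^2\sum_mp_m(\xi)\,|c_m-r^\sharp(z^2)|\le e^2\,\mathbb E\,|r^\sharp(Y)-r^\sharp(z^2)|\le C\|z\|^{-\gamma}.$$
The function $\zeta\mapsto\phi(\zeta)-r^\sharp(z^2)$ is holomorphic, and we have bounded it on the unit ball about $z$. Cauchy's inequalities give (5.4). ∎

**Proposition 5.3.** *The restriction to $\Sigma_n$ of*
$$w(x)=-\int_0^\infty\Phi(\lambda x)\,\frac{d\lambda}{\lambda^2}\tag{5.5}$$
*belongs to $\mathcal C^{0,2+\gamma}_{\rm WF}$, vanishes on $b\Sigma_n$, and satisfies $Lw=r$.*

*Proof.* We begin in the variables $z$. Let $\omega(z)=w(z^2)$. Substituting $\lambda=t^2$, we have for $j=0,1,2$
$$D^j\omega(z)=-2\int_0^\infty(D^j\phi)(tz)\,t^{j-3}\,dt .$$
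To justify this, note that $\phi$ vanishes to order $2n+2\ge4$ at the origin, so the integrands are $O(t)$ as $t\to0$. By (5.4) they are $O(t^{-1-\gamma})$ as $t\to\infty$. Both bounds are locally uniform in $z\ne0$.

Let $z,z'$ lie in a fixed closed ball that misses the origin, and put $\delta=\|z-z'\|$. The cases $j=2,3$ of (5.4) give
$$|D^2\omega(z)-D^2\omega(z')|\le C\int_0^\infty t^{-\gamma}\min(1,t\delta)\,\frac{dt}{t}=\frac{C\,\delta^\gamma}{\gamma(1-\gamma)} .$$
Thus $\omega$ is locally of class $\mathcal C^{2,\gamma}$, in the ordinary sense, on $\mathbb R^{n+1}\setminus\{0\}$.

Next we verify the equation. In the open orthant $x\mapsto\sqrt x$ is a diffeomorphism, so we may differentiate (5.5) twice under the integral. By Lemma 5.2,
$$L_0[\Phi(\lambda x)]=-\lambda(R\Phi)(\lambda x)=-\lambda^2\frac{d}{d\lambda}\Phi(\lambda x).$$
Since $w$ is homogeneous of degree $1$, (2.1) and (5.4) yield
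$$Lw(x)=L_0w(x)=\lim_{\lambda\to\infty}\Phi(\lambda x)-\Phi(0)=r^\sharp(x).$$
Also $w$ vanishes on the boundary of the orthant, because $\Phi$ does.

It remains to read off the regularity in a chart, say $U_{n+1}$. There $w(z_1^2,\dots,z_n^2)=v(z)$, where
$$v(z)=\omega\big(z,\sqrt{1-\|z\|^2}\big),\qquad z\in\mathbb R^n,\quad \|z\|^2\le\tfrac{n+1}{n+2}.$$
The function $v$ is $\mathcal C^{2,\gamma}$ on this ball and even in each variable. Denoting its derivatives by subscripts, we have $v_i=0$ where $z_i=0$. Hence
$$\partial_{x_i}w=\frac{v_i}{2z_i}=\frac12\int_0^1v_{ii}(z_1,\dots,tz_i,\dots,z_n)\,dt,\qquad \sqrt{x_ix_j}\,\partial_{x_i}\partial_{x_j}w=\frac{v_{ij}}4-\frac{\delta_{ij}}2\,\partial_{x_i}w .$$
Both are $\gamma$-Hölder in $z$, that is, for $\rho$. The second vanishes where $z_i=0$: for $j\ne i$ because $v_{ij}$ is odd in $z_i$, and for $j=i$ by the first formula. ∎

### 5.3. The solution

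We now obtain the theorem of Epstein and Wilkening.

**Theorem 5.4.** *Let $f\in\mathcal C^{0,2+\gamma}_{\rm WF}$. Suppose that $g$ has an extension $\tilde g\in\mathcal C^0(\Sigma_n)\cap\mathcal C^2(\operatorname{int}\Sigma_n)$ with $L\tilde g\in\mathcal C^{0,2+\gamma}_{\rm WF}$. Then (1.1) has a unique solution, and it has the form*
$$u=\tilde g+u^{(0)}+u^{(1)}.$$
*Here $u^{(0)}\in\mathcal C^{0,2+\gamma}_{\rm WF}$ vanishes on $b\Sigma_n$, and $u^{(1)}$ is given by (5.1) with $h=f-L\tilde g$. In particular,*
$$u=\tilde g+u^{(1)}+O\big(\operatorname{dist}(x,b\Sigma_n)\big).$$
*If $\varphi_1,\dots,\varphi_{n+1}$ is any smooth partition of unity with $\varphi_i=0$ on $\{x_i=0\}$, and $F_i=\sigma^2(\varphi_ih)^\sharp$, then*
$$u^{(1)}=\sum_{i=1}^{n+1}\ \sum_{I\ne\emptyset,\ i\notin I}(-1)^{|I|-1}F_i(X_{\hat I})\,\eta(s_I).\tag{5.6}$$

*Proof.* By Proposition 5.1, the function $r=h-Lu^{(1)}$ belongs to $\mathcal C^{0,\gamma}_{\rm WF}$ and vanishes on $b\Sigma_n$. Let $u^{(0)}$ be the function $w$ of Proposition 5.3. Then $\tilde g+u^{(0)}+u^{(1)}$ solves (1.1). The error estimate holds because $u^{(0)}$ is $\mathcal C^1$ and vanishes on the boundary. Formula (5.6) is (5.1) regrouped, since $F=\sum_iF_i$ and $F_i(X_{\hat I})=0$ when $i\in I$.

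For uniqueness, let $v$ be the difference of two solutions and let $\varepsilon>0$. In the interior,
$$L\Big(v+\varepsilon\sum_i x_i^2\Big)=2\varepsilon\sum_i x_i(1-x_i)>0 .$$
By (2.3), the function $v+\varepsilon\sum_i x_i^2$ has no interior maximum, so $v\le\varepsilon$. The same holds for $-v$, and hence $v=0$. ∎

**Remark 5.5.** Formula (5.6) is the form stated in [4], where a single letter denotes the coefficients built from the functions $\varphi_ih$. The construction there extends these functions off the simplex by linear projections and cutoffs, whereas ours extends them homogeneously.

One may replace $\sigma^2$ by $\chi(\sigma)$, where $\chi$ is smooth, vanishes near $0$, and has $\chi(1)=1$. The coefficients are then smooth whenever $h$ is. The proof of Proposition 5.1 is unchanged, with $a(s)=\chi(1-s)\eta(s)$. Indeed, $sa''$ and $a/(1-s)^2$ are still combinations of $1$ and $\eta$ with smooth coefficients, and they equal $1$ and $0$ at $s=0$.

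**Remark 5.6.** Integrating (5.5) term by term gives, on $\Sigma_n$,
$$u^{(0)}(x)=-\sum_{d\ge n+1}\frac1{d(d-1)}\sum_{\sigma(m)=d}\frac{d!}{m!}\,c_m\,x^m .$$
The inner sum is the Bernstein-type operator of Goodman and Sharma [7] applied to $r$. The series is also what one obtains by integrating in time the transition function of Ethier and Griffiths [5]; compare [9]. We therefore claim no novelty for this representation itself. The point of writing it as (5.5) is that Lemma 5.2 then gives the sharp regularity.
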